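\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\tn}{{\theta_n}}
\newcommand{\toP}{\stackrel{P}{\longrightarrow}}

\title{Personalized Ranking and Stable Laws on Random Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the limiting distribution of PageRank on the sparse directed configuration model for an arbitrary teleportation vector, including one supported on a single page. When teleportation is spread over the whole graph, the limit is known to be the minimal solution $R^*$ of
$$R\stackrel{\mathcal D}{=}Q+\sum_{i=1}^N C_iR_i,$$
and its tail typically follows that of the in-degree $N$. We show that the general limit is $R^*+(\kappa HW^-)^{1/\theta}S$. Here $\theta<1$ solves $E[NC^\theta]=1$, $S$ is $\theta$-stable, $W^-$ is a martingale limit, $\kappa$ is an explicit constant, and $H$ measures the concentration of the teleportation vector. In particular, every nonnegative solution of the PageRank fixed point equation occurs as a limit.

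For single-source personalized PageRank we prove that the $k$th largest score is asymptotic to a random multiple of $k^{-1/\theta_n}$, where $\theta_n\to\theta$, throughout the range $1\ll k\ll n$. With independent in- and out-degrees, $\theta$ does not depend on the in-degree distribution. Thus the power-law hypothesis for personalized PageRank, which is assumed in the analysis of several algorithms, fails on these graphs. In a companion model with growing degrees we find the density at which it begins to hold. The main tool is a stable limit theorem for bilinear forms of the resolvent, which allows degrees of infinite variance.
\end{abstract}

\section{Introduction}

PageRank assigns to the pages $v\in[n]=\{1,\dots,n\}$ of a directed network the scores that solve
\begin{equation}\label{eq:PR}
R_n(v)=q_n(v)+\sum_{\text{edges }u\to v}\frac{c}{d_u^+}\,R_n(u),
\end{equation}
where $c\in(0,1)$ is the damping factor, $d_u^+$ is the out-degree of $u$, and $q_n\ge0$ is the teleportation vector. The stochastic approach to ranking replaces this system by the equation
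\begin{equation}\label{eq:SFPE}
R\stackrel{\mathcal D}{=}Q+\sum_{i=1}^N C_iR_i
\end{equation}
for the score of a typical page. Jelenkovi\'c and Olvera-Cravioto \cite{JO} showed that a power tail of $R$ can be produced by the weights $C_i$, by the in-degree $N$, or by $Q$; see also \cite{VL}. They noted that the first mechanism is unavailable to PageRank, whose weights are smaller than one. They concluded that high ranks mostly record popularity, and suggested looking for algorithms in which the weights matter.

The passage from \eqref{eq:PR} to \eqref{eq:SFPE} was justified for the directed configuration model in \cite{CLO,O21}, assuming that the empirical distribution of $q_n$ converges together with its mean. The score of a page is then decided in a bounded neighborhood of that page. This excludes personalized PageRank, which teleports to one page, and TrustRank \cite{GGP}, which teleports to a small trusted set. For these algorithms a typical page receives its whole score along paths of diverging length, and its neighborhood contains none of the sources. The purpose of this paper is to remove the restriction on $q_n$.

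Section~\ref{S.Model} describes the model. Its key parameter is the root $\theta\in(0,1)$ of $E[NC^\theta]=1$. This is the equation of the implicit renewal theorem of \cite{JO}, but we use the root at which the left side decreases. Section~\ref{S.Walks} states our main technical result, Proposition~\ref{P.Stable}: sums over all walks between two diffuse sets of pages are asymptotically $\theta$-stable.

Our first main result, Theorem~\ref{T.General}, identifies the limiting distribution of the scores for every sequence of teleportation vectors, after rescaling and passing to a subsequence. The limit is the minimal solution of \eqref{eq:SFPE} if and only if a $\theta$th power of $q_n$ is uniformly integrable. Otherwise a stable term appears, whose tail is heavier than that of any in-degree distribution with finite mean. The nonminimal solutions of \eqref{eq:SFPE}, classified in \cite{AM}, all arise in this way.

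Our second main result, Theorem~\ref{T.Zipf}, counts the pages above any level lying between the typical score and the scores of the seeds. For a single source it gives the exact asymptotics of the $k$th largest score for all $1\ll k\ll n$ (Corollary~\ref{C.Single}). Section~\ref{S.Dense} treats graphs with growing degrees and determines when the in-degree exponent reappears (Theorem~\ref{T.Dense}). The longer proofs are collected in Section~\ref{S.Proofs}.

\subsection{Personalized PageRank}

Let $\pi_n$ solve \eqref{eq:PR} with $q_n=(1-c)1_{\{o\}}$ for a source $o$, and let $\pi_{(1)}\ge\pi_{(2)}\ge\cdots$ be its ordered entries. Bahmani, Chowdhury and Goel \cite{BCG} measured these vectors on Twitter. They found power laws whose exponent was, on average, that of the in-degree. If the in-degree has tail index $1/\gamma>1$, the resulting hypothesis is
\begin{equation}\label{eq:Hyp}
\pi_{(k)}\asymp k^{-\gamma}n^{\gamma-1}.
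\end{equation}
A law of this form, with $\gamma<1$, is assumed in the running time analyses of \cite{BCG,LG,WWY}. It cannot be taken literally at $k=1$, since $\pi_n(o)\ge1-c$. The question is on which graphs and for which ranks it holds, and what replaces it elsewhere.

Earlier rigorous work includes upper bounds on the number of entries needed to approximate $\pi_n$ \cite{GKN}, a study of the effective dimension of the family of all such vectors \cite{VS}, mixing times of the underlying chain \cite{CQ}, and mean-field approximations on graphs with large degrees \cite{AKL}. We are not aware of an earlier derivation of the rank profile or the limiting distribution of $\pi_n$ on a sparse random graph.

\section{Model Description}\label{S.Model}

For each $n$ fix degrees $(d_v^-,d_v^+)$, $v\in[n]$, with $\sum_vd_v^-=\sum_vd_v^+=m$. Give vertex $v$ a set of $d_v^+$ outgoing half-edges (tails) and $d_v^-$ incoming half-edges (heads), and match tails to heads by a uniform bijection. Loops and multiple edges are kept. Put $C_v=c/d_v^+$, with $C_v=0$ if $d_v^+=0$. The vector $q_n$ is deterministic, so it may depend on the degrees but not on the matching. Throughout, $V$ is a uniform vertex, and we assume the following.

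\begin{itemize}
\item[(A1)] $(d_V^-,d_V^+)\Rightarrow(D^-,D^+)$ and $m/n\to\mu=E[D^-]=E[D^+]\in(0,\infty)$.
\item[(A2)] Let $C=c/D^+$, with $C=0$ if $D^+=0$. There are $\theta\in(0,1)$ and $\epsilon\in(0,1)$ such that
$$E[D^-D^+C^\theta]=\mu,\qquad \sup_nE\big[(d_V^-)^{1+2\epsilon}(d_V^+)^{1-\theta+2\epsilon}\big]<\infty.$$
\item[(A3)] The law of $\log C$, given $D^-D^+>0$, is nonarithmetic.
\end{itemize}

Since $E[D^-D^+C]\le c\mu$, condition (A2) holds whenever the graph is supercritical, $E[D^-D^+]>\mu$, and $E[(d_V^-)^{1+\delta}d_V^+]$ is bounded for some $\delta>0$. In particular, the in-degree may have any tail index larger than one. Set
$$\chi=\frac1\mu E\big[D^-D^+C^\theta\log(1/C)\big],\qquad \kappa=\frac1{\theta\chi}.$$
By uniform integrability, $m^{-1}\sum_vd_v^-d_v^+C_v^t\to E[D^-D^+C^t]/\mu$ for $t$ near $\theta$, and the limit is strictly decreasing in $t$. Hence there are $\tn\to\theta$ such that
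$$p_v=d_v^-d_v^+C_v^\tn/m,\qquad v\in[n],$$
is a probability vector for large $n$. We write $s=m^{1/\tn}$. The letter $K$ stands for finite constants, independent of $n$, whose value can change between occurrences. From (A2) and $mp_v\le d_v^-d_v^+$ we get, for large $n$,
\begin{equation}\label{eq:p}
\sum_vp_v(d_v^-d_v^+)^\epsilon\le K,\qquad \max_vp_v\le Kn^{-\epsilon/(1+\epsilon)}.
\end{equation}
By (A1), any set of $o(n)$ vertices carries $o(m)$ half-edges.

\subsection{Teleportation vectors}

Let $t_v=C_vq_n(v)$, and label the vertices so that $t_1\ge t_2\ge\cdots$. We call $(q_n)$ \emph{regular} if:
\begin{itemize}
\item[(Q1)] $(d_V^-,d_V^+,q_n(V))\Rightarrow(D^-,D^+,Q)$ with $Q<\infty$;
\item[(Q2)] $m^{-1}\sum_vd_v^+t_v^\tn\to z<\infty$;
\item[(Q3)] for each $j\ge1$, $t_j^\tn/m\to h_j$, and if $h_j>0$ then $d_j^+$ is eventually equal to a constant $d_j$.
\end{itemize}
Regularity is only a normalization. Multiplying $q_n$ by a scalar does not change the ranking, so any nonzero $q_n$ can be scaled to satisfy $\sum_v(1\vee d_v^+)^{1-\tn}q_n(v)^\tn=m$. Every subsequence then has a regular subsequence.

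\subsection{Construction of the limits on trees}\label{SS.Trees}

In a tree whose individuals carry weights, let $\Pi_{\bf i}$ be the product of the weights on the line from the root to ${\bf i}$, including ${\bf i}$ and excluding the root.

The \emph{out-tree} of degree $d$ has a root with $d$ children. Every other individual receives an independent copy of $(D^-,D^+)$ biased by $D^-$, and has $D^+$ children and weight $C$. In the \emph{in-tree}, the root receives a copy of $(D^-,D^+,Q)$ and every other individual an independent copy biased by $D^+$. Each individual of the in-tree has $D^-$ children and weight $C$. On the out-tree and the in-tree, respectively, define
$$W^+(d)=\lim_{r\to\infty}\sum_{|{\bf i}|=r}D^+_{\bf i}\Pi_{\bf i}^\theta;\qquad\quad W^-=\lim_{r\to\infty}\sum_{|{\bf i}|=r}D^-_{\bf i}\Pi_{\bf i}^\theta,\qquad R^*=\sum_{\bf i}Q_{\bf i}\Pi_{\bf i}.$$
The first two are limits of additive martingales. Biggins' theorem \cite{Big,Lyo} states that the additive martingale generated by weights $(T_i)$ with $E\sum T_i=1$ converges in $L^1$ if $-\infty<E\sum T_i\log T_i<0$ and $E[(\sum T_i)\log^+\sum T_i]<\infty$. Here the $T_i$ are $D^\pm$ copies of $C^\theta$, and the conditions follow from (A2). Thus $E[W^+(d)]=d$ and $E[W^-]=\mu$, and each limit is a.s.\ positive when its tree is infinite.

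For a regular sequence, take independent out-trees of degrees $d_j$ with limits $W_j^+$, and put
\begin{equation}\label{eq:H}
z_0=\frac1\mu E[D^+(CQ)^\theta],\qquad H=z-z_0+\sum_{j:h_j>0}h_j(W_j^+-d_j).
\end{equation}
We will see in Section~\ref{S.Sparse} that $z_0+\sum_jh_jd_j\le z$. Hence $H\ge0$ and $E[H]=z-z_0$. Finally, $S$ denotes a positive stable variable with $E[e^{-\lambda S}]=\exp(-\Gamma(1-\theta)\lambda^\theta)$, so that $P(S>x)\sim x^{-\theta}$.

To reveal the out-ball of radius $r$ around a vertex, we match the tails of all vertices at distance less than $r$ from it. In-balls are revealed by matching heads. We use the standard local description of the model, which follows from (A1) by matching one half-edge at a time; see \cite{GHL,O21}. Fix $r$, finitely many $j$ with $h_j>0$, and finitely many independent uniform vertices. With probability tending to one, the out-balls of the former and the in-balls of the latter are disjoint trees which, apart from the roots $j$, avoid any prescribed set of $o(n)$ vertices. They converge jointly in law to independent out-trees and in-trees. By Skorokhod's theorem we place the graphs and the out-trees on one probability space, so that each of these out-balls agrees with its tree with probability tending to one. Convergence in probability refers to this space.

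\subsection{Related processes}

When $(D^-,Q)$ is independent of $D^+$, the variable $R^*$ is the solution of \eqref{eq:SFPE} constructed in \cite{JO}, with $N=D^-$ and with $C_i$ distributed as $C$ biased by $D^+$. Stable mixtures as solutions of the homogeneous equation go back to \cite{DL}; the classification is in \cite{ABM,AM}. For spread-out teleportation, PageRank has also been studied on general locally convergent graphs \cite{GHL}, on preferential attachment graphs \cite{BO}, and at its extreme values \cite{CCPQ}.

Taking logarithms turns the heaviest path between two pages into a first passage percolation geodesic. On trees, such paths are counted by the theory of general branching processes \cite{Ner}. Poisson limits for nearly optimal paths were obtained in \cite{BHH} for configuration models with finite-variance degrees and iid edge lengths, and in \cite{DSS} for Erd\H os--R\'enyi graphs. From these works we take the picture of a Poisson process directed by a product of two martingale limits. Our Poisson approximation uses the coupling form of the Chen--Stein method \cite{BHJ}. The additional difficulties are that PageRank sums over all walks, including those with cycles, that the weights are functions of degrees which may have infinite variance, and that the sources may occupy many scales at once.

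\section{Sums over Walks}\label{S.Walks}

For $a,b:[n]\to[0,\infty)$ define
$$X(a,b)=\sum_{k\ge0}\ \sum_{u_0\to u_1\to\cdots\to u_{k+1}}a(u_0)\,C_{u_1}\cdots C_{u_k}\,b(u_{k+1}),$$
where the inner sum is over walks, with parallel edges distinguished. We call $u_1,\dots,u_k$ the interior vertices of the walk. Iterating \eqref{eq:PR} gives $R_n(v)=q_n(v)+X(t,1_{\{v\}})$. We write $\|\cdot\|$ for the maximum norm and set
$$A_u=d_u^+a(u)^\tn,\qquad B_v=d_v^-b(v)^\tn,\qquad A=\sum_uA_u,\qquad B=\sum_vB_v.$$

We will need to condition on a small part of the graph. Let $Z$ be a set of vertices carrying at most $\log n$ half-edges, and let $\mathcal E$ be a partial matching of these half-edges. Write $P_Z$ and $E_Z$ for probability and expectation given that the edges of $\mathcal E$ are present. Half-edges not used by $\mathcal E$ are \emph{free}. Let $X^\circ(a,b)$ be the part of $X(a,b)$ due to walks with no edge in $\mathcal E$ and no interior vertex in $Z$.

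The first estimate is a bound at the critical exponent. It is proved in Section~\ref{SS.Moment}.

\begin{lem}\label{L.Moment}
For all large $n$, all $(Z,\mathcal E)$, and all $a,b$ whose supports do not meet outside $Z$,
$$E_Z\big[1\wedge sX^\circ(a,b)\big]\le KAB.$$
\end{lem}

When $a$ and $b$ are diffuse, the product $AB$ determines the whole distribution. The proof is in Section~\ref{SS.Stable}.

\begin{prop}\label{P.Stable}
Let $Z,\mathcal E,a,b$ depend on $n$. Suppose that $a$ and $b$ have disjoint supports, that all tails of vertices in the support of $a$ are free, and that all heads of vertices in the support of $b$ are free. Suppose also that
\begin{equation}\label{eq:Diffuse}
A+B=O(1),\qquad \|a\|+\|b\|\to0,\qquad \min_{u,v:\,a(u)b(v)>0}s\,a(u)b(v)\to\infty.
\end{equation}
Then
$$E_Z\big[e^{-sX(a,b)}\big]-\exp\big(-\kappa\Gamma(1-\theta)AB\big)\to0.$$
\end{prop}

{\sc Remark:} The proposition applies to every sequence, and along every subsequence, that satisfies its hypotheses. It therefore holds in probability when $Z,\mathcal E,a,b$ are produced by a random exploration, $A+B$ is tight, and the other hypotheses hold in probability.

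\section{The Case When the Weights Dominate: Sparse Graphs}\label{S.Sparse}

\subsection{The score of a typical page}

\begin{thm}\label{T.General}
Assume {\rm(A1)--(A3)} and let $(q_n)$ be regular. Then $R^*<\infty$ a.s., and the empirical distribution $n^{-1}\sum_v\delta_{R_n(v)}$ converges weakly, in probability, to the conditional law given $H$ of
\begin{equation}\label{eq:Limit}
R^*+(\kappa HW^-)^{1/\theta}S,
\end{equation}
where $(R^*,W^-)$, $H$ and $S$ are independent.
\end{thm}

{\sc Remarks:} (i) Since $E[H]=z-z_0$, the limit is the law of $R^*$ if and only if the variables $d_V^+t_V^\tn$ are uniformly integrable. This is the exact range of validity of the tree approximation. It does not require $E[Q]<\infty$.

(ii) For $h>0$, dominated convergence gives $P((\kappa hW^-)^{1/\theta}S>x)\sim\kappa\mu h\,x^{-\theta}$. So on $\{H>0\}$ the limit has infinite mean, and its tail cannot be comparable to that of the in-degree.

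(iii) Suppose that $(D^-,Q)$ is independent of $D^+$. By \cite{AM}, the laws \eqref{eq:Limit} with a constant $H=h\ge0$ are exactly the nonnegative solutions of \eqref{eq:SFPE}. Each of them occurs. Start from a sequence with $H=0$, pick $l=\lfloor\sqrt n\rfloor$ vertices of a fixed out-degree $d\ge1$, and redefine $q_n$ on them so that $t_v^\tn=hm/(dl)$.

\begin{proof}[Proof of Theorem \ref{T.General}]
By Fatou's lemma, $z_0\le z$. The finiteness of $R^*$ then follows from \eqref{eq:Rfinite} below.

\emph{Seeds.} If $T$ is not an atom of $CQ$, then $m^{-1}\sum_vd_v^+t_v^\tn1_{(t_v\le T)}\to E[D^+(CQ)^\theta;CQ\le T]/\mu$. We can therefore choose $T_n\to\infty$, with $T_n\le\log n$, such that
\begin{equation}\label{eq:Tn}
\frac1m\sum_vd_v^+t_v^\tn1_{(t_v\le T_n)}\to z_0.
\end{equation}
Call $\mathcal S=\{v:t_v>T_n\}$ the set of seeds. By (Q1), $|\mathcal S|=o(n)$. For fixed $r\ge1$, the set $J_r=\{j\le r:h_j>0\}$ is eventually contained in $\mathcal S$. This proves $\sum_jh_jd_j\le z-z_0$.

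\emph{Exploration.} Fix $\lambda>0$ and $i\in\{1,2\}$, and let $V_1,\dots,V_i$ be independent uniform vertices. Reveal the out-balls of radius $r$ around the vertices of $J_r$, and the in-balls of radius $r$ around the $V_l$. Let $Z$ and $\mathcal E$ be the vertices and edges found. With probability tending to one, the balls are disjoint trees, contain no seed outside $J_r$, and carry at most $\log n$ half-edges. On this event define
\begin{equation}\label{eq:ar}
s\,a_r(u)=\begin{cases}t_j\Pi_u,&u\text{ at depth $r$ in the out-ball of }j\in J_r,\\ t_u,&u\in\mathcal S\setminus J_r,\\0,&\text{otherwise.}\end{cases}
\end{equation}
Let $b_r(v)=\lambda\Pi_v$ for $v$ at depth $r$ in one of the in-balls, and $b_r(v)=0$ otherwise. Let $R_n^{(r)}(v)$ be the contribution to $R_n(v)$ of walks with at most $r$ edges, including the term $q_n(v)$. A walk from $J_r$ to some $V_l$ must cross an out-ball and then an in-ball, and a walk from another seed must cross an in-ball. Therefore
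\begin{equation}\label{eq:Split}
\lambda\sum_{l\le i}R_n(V_l)=\lambda\sum_{l\le i}R_n^{(r)}(V_l)+sX(a_r,b_r)+\lambda\sum_{l\le i}\Delta_r(V_l),
\end{equation}
where $\Delta_r(v)$ is the contribution of walks with more than $r$ edges that start outside $\mathcal S$.

Let $n\to\infty$ with $r$ fixed. The quantity $A$ associated with $a_r$ converges in probability to
$$z-z_0+\sum_{j\in J_r}h_j(W^+_{j,r}-d_j),$$
where $W^+_{j,r}$ is the $r$th term of the martingale defining $W_j^+$. This tends to $H$ in $L^1$ as $r\to\infty$. Similarly, $B$ converges in law to $\lambda^\theta$ times the sum of the $r$th martingale terms of $i$ independent in-trees. The minimum in \eqref{eq:Diffuse} tends to infinity in probability, because $T_n\to\infty$. Also $\|b_r\|\le\lambda c^r$ and $\|a_r\|\le h_1^{1/\theta}c^r+h_{r+1}^{1/\theta}+o(1)$. Hence, if $r=r_n\to\infty$ slowly enough, the hypotheses of Proposition~\ref{P.Stable} hold in probability, $A\toP H$, and
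\begin{equation}\label{eq:Joint}
\Big(A,\ B,\ \sum_{l\le i}R_n^{(r)}(V_l)\Big)\Rightarrow\Big(H,\ \lambda^\theta\sum_{l\le i}W_l^-,\ \sum_{l\le i}R_l^*\Big).
\end{equation}
Here the $(R_l^*,W_l^-)$ are independent copies of $(R^*,W^-)$, independent of $H$.

\emph{The remainder.} Fix $T$, not an atom of $CQ$. The walks with $k$ interior vertices that start at $u$ contribute at most $d_u^+t_uc^k$ to $\sum_vR_n(v)$. So the sources with $t_u\le T$ contribute at most $KTc^{r_n}\to0$ to $E[\Delta_{r_n}(V)]$. For the other sources, apply Lemma~\ref{L.Moment} with $Z=\emptyset$, $a=s^{-1}t1_{(T<t\le T_n)}$ and $b=1_{\{V\}}$. This gives
$$E\big[1\wedge X(t1_{(T<t\le T_n)},1_{\{V\}})\big]\le P(t_V>T)+\frac Km\sum_ud_u^+t_u^\tn1_{(T<t_u\le T_n)}.$$
By \eqref{eq:Tn}, the right side vanishes as $n\to\infty$ and then $T\to\infty$. Thus $\Delta_{r_n}(V)\toP0$.

\emph{Conclusion.} Let $L(h)=E[\exp(-\lambda R^*-\kappa\Gamma(1-\theta)\lambda^\theta hW^-)]$, the Laplace transform of \eqref{eq:Limit} given $H=h$. Let $M_n=n^{-1}\sum_ve^{-\lambda R_n(v)}$. Condition on the exploration and use \eqref{eq:Split}, Proposition~\ref{P.Stable} and \eqref{eq:Joint}. For bounded continuous $g$ we obtain
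$$E[g(H)M_n^i]=E\Big[g(A)\,e^{-\lambda\sum_{l\le i}R_n(V_l)}\Big]+o(1)\to E[g(H)L(H)^i].$$
Taking $(i,g)=(2,1)$ and $(i,g)=(1,L)$ shows that $E[(M_n-L(H))^2]\to0$. Since $\lambda>0$ was arbitrary, the continuity theorem completes the proof.
\end{proof}

\subsection{The highly ranked pages}

We now take $q_n$ supported on a small set of seeds and count the pages whose score is far above the typical one.

\begin{thm}\label{T.Zipf}
Assume {\rm(A1)--(A3)}. Let $(q_n)$ be regular and vanish at vertices of out-degree zero. Suppose that $x_n\to\infty$ and $\min\{t_v:t_v>0\}/x_n\to\infty$. Let $I_n\subset[n]$ be deterministic sets with $m^{-1}\sum_{v\in I_n}d_v^-\to\iota$. Then, for every $y>0$,
\begin{align}
\frac{x_n^\tn}m\,\#\{v\in I_n:R_n(v)>yx_n\}&\toP\kappa\iota H\,y^{-\theta},\label{eq:Count}\\
\frac{x_n^\tn}m\sum_{v\in I_n}\Big(\frac{R_n(v)}{x_n}\wedge y\Big)&\toP\kappa\iota H\,\frac{y^{1-\theta}}{1-\theta}.\label{eq:Mass}
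\end{align}
\end{thm}

\begin{proof}
The idea is to apply Proposition~\ref{P.Stable} to a random sample of pages. Put $\rho_n=x_n^\tn/m$ and $\mathcal S=\{v:t_v>0\}$. By (Q2) and the assumptions on $x_n$, we have $|\mathcal S|=o(n)$, $\rho_n|\mathcal S|\to0$ and $\rho_n\to0$. In particular $Q=0$, and we may remove $\mathcal S$ from $I_n$.

Fix $\lambda>0$ and $i\in\{1,2\}$. Mark each vertex of $I_n$ with probability $i\rho_n$, independently of everything else. Let $b=\lambda/x_n$ on marked vertices and $b=0$ elsewhere. Then $E[B]\to i\lambda^\theta\iota$. The vertices of in-degree at most a constant contribute $O(x_n^{-\tn})$ to the variance of $B$. The other vertices contribute little to its mean when that constant is large, by (A1). Hence $B\toP i\lambda^\theta\iota$.

Reveal the out-balls of radius $r$ around $J_r$, and define $a_r$ by \eqref{eq:ar}. For fixed $r$ the balls contain no marked vertex with probability tending to one. In that case $(\lambda/x_n)\sum_{v\text{ marked}}R_n(v)=sX(a_r,b)$. The minimum in \eqref{eq:Diffuse} diverges in probability by the assumption on $x_n$. As before, let $r=r_n\to\infty$ slowly. Proposition~\ref{P.Stable} gives, for bounded continuous $g$,
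$$E\Big[g(H)\exp\Big(-\frac\lambda{x_n}\sum_{v\text{ marked}}R_n(v)\Big)\Big]\to E\big[g(H)e^{-i\Psi}\big],\qquad\Psi=\kappa\Gamma(1-\theta)\lambda^\theta\iota H.$$
Now average over the marks first. With $\Psi_n=\rho_n\sum_{v\in I_n}(1-e^{-\lambda R_n(v)/x_n})$, the exponential on the left averages to
$$\prod_{v\in I_n}\Big(1-i\rho_n\big(1-e^{-\lambda R_n(v)/x_n}\big)\Big)=e^{-i\Psi_n}+O(\rho_n).$$
The cases $i=1,2$ together give $e^{-\Psi_n}\to e^{-\Psi}$ in $L^2$, so $\Psi_n\toP\Psi$.

Let $G_n(y)$ be the left side of \eqref{eq:Count}. Then $\Psi_n=\lambda\int_0^\infty e^{-\lambda y}G_n(y)\,dy$, and $\Psi$ is the same transform of $\kappa\iota Hy^{-\theta}$. Pass to any subsequence along which the convergence is almost sure for all rational $\lambda>0$. The continuity theorem for Laplace transforms of measures gives $\int_0^yG_n\to\kappa\iota Hy^{1-\theta}/(1-\theta)$ for all $y$, which is \eqref{eq:Mass}. Since $G_n$ is monotone, \eqref{eq:Count} follows.
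\end{proof}

\begin{cor}\label{C.Single}
Assume {\rm(A1)--(A3)}. Let $\pi_n$ be the personalized PageRank vector of a source of fixed out-degree $d\ge1$, and let $W=(c(1-c)/d)^\theta W^+(d)$. Let $k=k_n\to\infty$ with $k=o(n)$. Then the following limits hold in probability.
\begin{enumerate}
\item The empirical distribution of the $m^{1/\tn}\pi_n(v)$ converges to the conditional law of $(\kappa WW^-)^{1/\theta}S$ given $W$.
\item $k^{1/\tn}\pi_{(k)}\to(\kappa W)^{1/\theta}$.
\item $k^{1/\tn-1}\sum_{j>k}\pi_{(j)}\to\frac\theta{1-\theta}(\kappa W)^{1/\theta}$.
\item On $\{W>0\}$, the fraction of the top $k$ pages that have in-degree $l$ tends to $lP(D^-=l)/\mu$.
\end{enumerate}
\end{cor}

\begin{proof}
The sequence $q_n=(1-c)s1_{\{o\}}$ is regular, with $Q=0$ and $H=W$. This gives the first claim. Next apply Theorem~\ref{T.Zipf} with $I_n=[n]$ and $x_n=sk^{-1/\tn}$, so that $x_n^\tn/m=1/k$. Write $y_j=k^{1/\tn}\pi_{(j)}$. By \eqref{eq:Count}, $y_k\toP y_*=(\kappa W)^{1/\theta}$. By \eqref{eq:Mass} and monotonicity in $y$,
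$$\frac1k\sum_{j>k}y_j=\frac1k\sum_j(y_j\wedge y_k)-y_k\toP\frac{y_*}{1-\theta}-y_*.$$
For the last claim, use \eqref{eq:Count} with $I_n=\{v:d_v^-=l\}$ at levels on either side of $y_*$.
\end{proof}

{\sc Remarks:} (i) Up to a null set, $\{W>0\}$ is the event that the out-tree of the source is infinite. On this event the log-log rank plot has slope $-1/\theta<-1$ on the whole range $1\ll k\ll n$, whereas \eqref{eq:Hyp} predicts a slope larger than $-1$.

(ii) If $D^-$ and $D^+$ are independent, then $\theta$ solves $c^\theta E[(D^+)^{1-\theta}]=1$. Neither $\theta$, $\kappa$ nor the law of $W$ then involves the in-degree distribution.

(iii) The sum in the third claim is the $\ell^1$ error of the best approximation of $\pi_n$ with $k$ nonzero entries. It gives, for this model, the exact form of the localization studied in \cite{GKN}.

(iv) We do not treat arithmetic weights, such as those of a constant out-degree, or undirected graphs.

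\section{The Case When the In-Degree Dominates: Growing Degrees}\label{S.Dense}

The exponents in \cite{BCG} were fitted on ranks between $2d$ and $20d$, where $d$ is the out-degree of the source. To study such ranks we let $d$ grow. In this section each vertex has $d=d_n\to\infty$ outgoing edges, whose endpoints are independent with law
$$\sigma(v)=\frac{v^{-\gamma}}{\sum_{u\le n}u^{-\gamma}}\asymp v^{-\gamma}n^{\gamma-1},\qquad0<\gamma<1.$$
The expected in-degrees then follow a power law of index $1/\gamma$. The source $o$ is arbitrary. The following theorem is proved in Section~\ref{SS.Dense}.

\begin{thm}\label{T.Dense}
Fix an integer $j\ge2$. If $2d^{j-1}\le k\le d^j/4$ and $k=o(n)$, then the ratio
$$\frac{\pi_{(k)}}{d^{-j}+k^{-\gamma}n^{\gamma-1}}$$
and its reciprocal are bounded in probability.
\end{thm}

{\sc Remark:} Take $j=2$ and $d=o(n)$. Then \eqref{eq:Hyp} holds at rank $2d$ if and only if
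$$n^{(1-\gamma)/(2-\gamma)}=O(d).$$
Between this threshold and $d=\sqrt n$, it persists for those $k=o(n)$ that are at most of order $(d^2n^{\gamma-1})^{1/\gamma}$. If $d\ge\sqrt n$, it holds for all $2d\le k=o(n)$.

\medskip
{\bf Engineering implications.} A ranking governed by the weights, as envisaged in \cite{JO}, does not require a new algorithm. On a sparse graph it is enough to concentrate the teleportation vector. The exponent can then be tuned through the damping factor, and by Corollary~\ref{C.Single} the top pages have the same in-degree distribution as the endpoint of a random link. Popularity returns when degrees are large compared with a small power of $n$. For $\gamma=0.76$, the value reported in \cite{BCG}, and $n=10^8$, the threshold $n^{(1-\gamma)/(2-\gamma)}$ is about $35$. Our results are thus compatible with those measurements, but show that they cannot be extrapolated to all ranks.

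\section{Proofs}\label{S.Proofs}

We begin with renewal estimates. The three subsections after that prove Lemma~\ref{L.Moment}, Proposition~\ref{P.Stable} and Theorem~\ref{T.Dense}.

\subsection{Renewal estimates}

Let $F_n$ be the law of $\log(1/C_u)$ when $u$ has law $p$, and let $U_n=\sum_{k\ge0}F_n^{*k}$. By (A1)--(A3), $F_n$ converges weakly to a nonarithmetic law $F$ with mean $\chi$. By \eqref{eq:p}, $F_n((y,\infty))\le Ke^{-\epsilon y}$. All steps are at least $\log(1/c)$, so $U_n$ gives mass at most $K$ to each unit interval. Summing two geometric series, we obtain
\begin{equation}\label{eq:Basic}
\int e^{\tn y}\,(1\wedge xe^{-y})\,U_n(dy)\le Kx^\tn,\qquad x\ge0.
\end{equation}
The same bound holds for $\theta$ and the renewal measure $U$ of $F$. Summing over the generations of the in-tree therefore gives
\begin{equation}\label{eq:Rfinite}
E\Big[\sum_{|{\bf i}|\ge1}1\wedge Q_{\bf i}\Pi_{\bf i}\Big]=E\Big[D^+\int e^{\theta y}(1\wedge CQe^{-y})\,U(dy)\Big]\le Kz_0,
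\end{equation}
so $R^*<\infty$ a.s.\ if $z_0<\infty$.

We also need Blackwell's theorem for a triangular array. Feller's argument \cite[Chapter XI]{Fel} applies, and we recall it.

\begin{lem}\label{L.Renewal}
If $f$ is bounded, compactly supported and continuous almost everywhere, and $y_n\to\infty$, then $\int f(x-y)\,U_n(dy)\to\chi^{-1}\int f$ uniformly in $x\ge y_n$.
\end{lem}

\begin{proof}
It suffices to show that, for any $x_n\to\infty$, every vague limit point $\nu$ of $U_n(x_n+\cdot)$ is $\chi^{-1}$ times Lebesgue measure. From $U_n=\delta_0+F_n*U_n$ and the bound on unit intervals, $\nu=F*\nu$. For $g$ continuous with compact support, $g*\nu$ is then a bounded continuous function fixed by convolution with $F$. Such a function is constant by the Choquet--Deny theorem. Hence $\nu$ is a multiple of Lebesgue measure. To identify the multiple, let $n\to\infty$ in $\int_{[0,x_n]}F_n((x_n-y,\infty))\,U_n(dy)=1$, using the exponential bound on the tails of $F_n$.
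\end{proof}

\subsection{Paths and cycles}\label{SS.Moment}

Fix $Z,\mathcal E,a,b$ as in Lemma~\ref{L.Moment}, and let $\ell=\lceil\log^2n\rceil$. A \emph{path} $\omega$ consists of vertices $u_0,\dots,u_{k+1}$, with $0\le k\le\ell$, together with a free tail of $u_i$ and a free head of $u_{i+1}$ for each $0\le i\le k$. We require that $a(u_0)b(u_{k+1})>0$, that $u_1,\dots,u_k\notin Z$, and that no vertex outside $Z$ is repeated. The path is \emph{present} if each of its $k+1$ pairs is matched. Let $1_\omega$ be the indicator of this event and $P_Z(\omega)$ its probability. Uniformly in $\omega$,
$$P_Z(\omega)=\prod_{i=0}^k(m-|\mathcal E|-i)^{-1}=(1+o(1))\,m^{-k-1}.$$
For any vertex sequence, define its \emph{value} and its \emph{tilted mass} by
$$w=s\,a(u_0)C_{u_1}\cdots C_{u_k}b(u_{k+1}),\qquad\tau=A_{u_0}\,p_{u_1}\cdots p_{u_k}\,B_{u_{k+1}}.$$
Since $s^\tn=m$, the number of ways to choose the half-edges, multiplied by $m^{-k-1}$, is at most
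\begin{equation}\label{eq:Tilt}
\frac{d_{u_0}^+d_{u_{k+1}}^-}m\prod_{i=1}^k\frac{d_{u_i}^-d_{u_i}^+}m=\tau\,w^{-\tn}.
\end{equation}
Under the hypotheses of Proposition~\ref{P.Stable}, equality holds for the vertex sequence of every path. Summing \eqref{eq:Tilt} over all sequences and using \eqref{eq:Basic}, we get for $x>0$
\begin{equation}\label{eq:First}
\sum_\omega P_Z(\omega)\Big(1\wedge\frac{w(\omega)}x\Big)\le2\sum_{u,v}\frac{d_u^+d_v^-}m\int e^{\tn y}\Big(1\wedge\frac{s\,a(u)b(v)e^{-y}}x\Big)U_n(dy)\le KAB\,x^{-\tn}.
\end{equation}
This estimate uses only that $k+1$ prescribed edges are present with probability at most $2m^{-k-1}$. It needs no condition on the supports of $a$ and $b$, and it remains valid if we condition on $\ell+1$ further edges and count only paths that avoid their half-edges.

Lemma~\ref{L.Moment} follows from \eqref{eq:First} with $x=1$ and the next lemma.

\begin{lem}\label{L.Loops}
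Uniformly in $Z,\mathcal E,a,b$ as in Lemma~\ref{L.Moment},
$$E_Z\Big[1\wedge\Big(sX^\circ(a,b)-\sum_\omega w(\omega)1_\omega\Big)\Big]\le o(1)\,AB.$$
\end{lem}

\begin{proof}
We have $\sum_ud_u^+a(u)\le A^{1/\tn}$, and $b(v)\le B^{1/\tn}$ whenever $d_v^-\ge1$. So walks with more than $\ell$ interior vertices contribute at most $Ksc^\ell(AB)^{1/\tn}$ to $sX^\circ$. Since $sc^\ell\to0$ and $1\wedge x\le x^\tn$, they can be ignored.

Erase the loops of each remaining walk in chronological order, regarding an endpoint in $Z$ as distinct from all other vertices of the walk. The result is a path $\omega$, because the supports of $a$ and $b$ do not meet outside $Z$. The walk is recovered from $\omega$ by inserting, at each $u_j\notin Z$, a closed walk that avoids $Z\cup\{u_0,\dots,u_{j-1}\}$; compare \cite[Chapter 9]{LL}.

Define a \emph{surfer} as a particle that, at each step, follows a uniform outgoing edge with probability $c$, and dies otherwise or if there is no such edge. Let $r_j\le c$ be the probability, given the graph, that a surfer started at $u_j$ returns to $u_j$ without entering $Z\cup\{u_0,\dots,u_{j-1}\}$. The walks that erase to $\omega$ have total value at most $w(\omega)\Lambda(\omega)$, where
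$$\Lambda(\omega)=\prod_{j:u_j\notin Z}\frac1{1-r_j}\le\prod_{j:u_j\notin Z}\Big(1+\frac{r_j}{1-c}\Big).$$

Condition on the presence of $\omega$, and let $M\ge m/2$ be the number of heads still unmatched. Fix a set $J$ of $i$ indices in the product. Then $E_Z[\prod_{j\in J}r_j\mid1_\omega=1]$ is the probability that $i$ surfers, independent given the graph, all return. Sample their geometric lifetimes in advance, with sum $T$, and independently put the $M$ heads in uniform random order. Whenever a surfer selects an unmatched tail, match it to the next head in this order.

The surfer started at $u_j$ cannot return along the edge of $\omega$ into $u_j$, since that edge leaves the forbidden vertex $u_{j-1}$. So if all the surfers return, each $u_j$ with $j\in J$ owns one of the first $T$ heads. Given $T$, any $i$ specified distinct heads are among the first $T$ with probability at most $(T/M)^i$. The lifetimes have an exponential moment, so $E[T^i]\le K^ii!$. Hence
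$$E_Z\Big[\prod_{j\in J}r_j\ \Big|\ 1_\omega=1\Big]\le K^i\,i!\prod_{j\in J}\frac{d_{u_j}^-}m.$$
Expanding the product that bounds $\Lambda(\omega)$, we obtain
$$E_Z[\Lambda(\omega)\mid1_\omega=1]\le\sum_{i\ge0}\Big(\frac Km\sum_{j:u_j\notin Z}d_{u_j}^-\Big)^i\le1+\delta_n.$$
Here $\delta_n\to0$ can be chosen independently of $\omega$, since $\ell+2$ vertices carry $o(m)$ heads. By subadditivity and concavity of $x\mapsto1\wedge x$, and by \eqref{eq:First},
$$E_Z\Big[1\wedge\sum_\omega w(\omega)(\Lambda(\omega)-1)1_\omega\Big]\le\sum_\omega P_Z(\omega)\big(1\wedge\delta_nw(\omega)\big)\le KAB\,\delta_n^\tn.\qedhere$$
\end{proof}

\subsection{The stable limit}\label{SS.Stable}

\begin{proof}[Proof of Proposition \ref{P.Stable}]
We may assume that neither $a$ nor $b$ vanishes identically, and that $\|a\|,\|b\|\le1$. All vertices of a path are now distinct.

\emph{Step 1: reduction to paths of moderate value.} A walk that contributes to $X(a,b)$ but not to $X^\circ(a,b)$ has an interior vertex in $Z$, since its first and last edges are not in $\mathcal E$. Cutting it at the first and last such vertices gives
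$$0\le X(a,b)-X^\circ(a,b)\le(1-c)^{-1}X^\circ(a,1_Z)\,X^\circ(1_Z,b).$$
Apply Lemma~\ref{L.Moment} with $s^{-1/3}1_Z$ in place of one of the two functions. It shows that each of the last two factors is at most $s^{-2/3}$ with probability at least $1-Km^{-1/3}\log n$. Thus $s(X-X^\circ)\to0$ in probability.

Fix $\eta\in(0,1)$ and call $[\eta,1/\eta]$ the \emph{window}. Let $\Omega$ be the set of paths with value in the window, and let $Y=\sum_{\omega\in\Omega}w(\omega)1_\omega$. By Lemma~\ref{L.Loops}, and \eqref{eq:First} with $x=\eta$ and $x=1/\eta$,
\begin{equation}\label{eq:Trunc}
\limsup_{n\to\infty}\big|E_Z[e^{-sX(a,b)}]-E_Z[e^{-Y}]\big|\le K(\eta^{1-\theta}+\eta^\theta),
\end{equation}
with $K$ independent of $\eta$. In Steps 2--5, constants may depend on $\eta$. By \eqref{eq:Tilt}, the sum of $P_Z(\omega)$ over any subset of $\Omega$ is at most $K$ times the tilted mass of the corresponding vertex sequences. Also $\sum_\Omega P_Z(\omega)\le K$, by \eqref{eq:First}.

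\emph{Step 2: the intensity.} Let $\psi(\lambda)=\sum_\Omega P_Z(\omega)(1-e^{-\lambda w(\omega)})$. A vertex sequence with value in the window has $k\le\ell$ for large $n$, since $w\le sc^k$. Among these sequences, those with a repeated vertex or an interior vertex in $Z$ have tilted mass at most $K\ell^3\max_vp_v$, which tends to zero by \eqref{eq:p}. Put $f_n(x)=x^{-\tn}(1-e^{-x})1_{[\eta,1/\eta]}(x)$. By \eqref{eq:Tilt}, \eqref{eq:Diffuse} and Lemma~\ref{L.Renewal},
\begin{align}
\psi(1)&=\sum_{u,v}A_uB_v\int f_n\big(s\,a(u)b(v)e^{-y}\big)\,U_n(dy)+o(1)\notag\\
&=\frac{AB}\chi\int_\eta^{1/\eta}(1-e^{-x})x^{-\theta-1}\,dx+o(1).\label{eq:psi}
\end{align}

\emph{Step 3: most paths are good.} For $\omega\in\Omega$ and $0\le i\le k+1$, put
$$x_i=a(u_0)C_{u_1}\cdots C_{u_i},\qquad y_i=C_{u_i}\cdots C_{u_k}b(u_{k+1}).$$
Thus $x_0=a(u_0)$, $y_{k+1}=b(u_{k+1})$, and $sx_iy_{i+1}=w(\omega)$ for $i\le k$. Fix $\zeta\in(0,1)$. Call $\omega$ \emph{good} if
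\begin{gather}
\sum_{j=1}^{k+1}d_{u_j}^+x_j^\tn\le\zeta,\qquad\sum_{i=0}^kd_{u_i}^-y_i^\tn\le\zeta,\label{eq:G1}\\
s\,a(u_i)y_{i+1}<\eta^3,\qquad s\,x_{i-1}b(u_i)<\eta^3\qquad(1\le i\le k).\label{eq:G2}
\end{gather}
We claim that the paths in $\Omega$ that are not good have tilted mass $o(1)$. Reversing sequences, and exchanging $(a,d^+)$ with $(b,d^-)$, preserves $\tau$, \eqref{eq:p} and \eqref{eq:Diffuse}. It therefore suffices to treat the first condition in each line.

By \eqref{eq:Diffuse}, $sa(u)\to\infty$ uniformly on the support of $a$. Let $g(u)=1+\log^+(sa(u))$ on this support, and $g=0$ elsewhere. Then $g(u)^{1+1/\epsilon}\le o(1)\,m\,a(u)^\tn$ uniformly in $u$. H\"older's inequality for the measure $d_u^+/m$, together with \eqref{eq:p}, gives
\begin{equation}\label{eq:Holder}
\sum_up_ug(u)\le\Big(\sum_up_u(d_u^-)^\epsilon\Big)^{\frac1{1+\epsilon}}\Big(\sum_u\frac{d_u^+}mg(u)^{1+1/\epsilon}\Big)^{\frac\epsilon{1+\epsilon}}\to0.
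\end{equation}
The symmetric bound shows in particular that $\sum_{v:b(v)>0}p_v\to0$.

Under $\tau$, the interior vertices can be taken to be the initial terms of a single iid sequence with law $p$. Each additional term multiplies the value by at most $c$. So, whatever the endpoints and the realization of that sequence, at most $K$ lengths put the value in the window.

Consider \eqref{eq:G1}. The terms with $j\le k$ sum to at most $\|a\|^\tn\sum_{j\ge1}d_{u_j}^+c^{j\tn}$. This series has a bounded moment of order $\epsilon$, by \eqref{eq:p}. Since $\|a\|\to0$, these terms exceed $\zeta/2$ only on a set of tilted mass $o(1)$. With $v=u_{k+1}$, the last term equals $w(\omega)^\tn p_v/B_v$. Its integral with respect to $\tau$ over the window is at most $KA\sum_{v:b(v)>0}p_v\to0$.

Consider \eqref{eq:G2}, and suppose that $sa(u)y_{i+1}\ge\eta^3$ with $u=u_i$. Since $y_{i+1}\le c^{k-i}$, there are at most $Kg(u)$ possible values of $k-i$. For each of them, the suffixes $(u_{i+1},\dots,u_{k+1})$ have total mass $B$. Given $u$ and the suffix, the prefixes $(u_0,\dots,u_{i-1})$ of all lengths that put the value in the window have mass at most $KA$. The total is at most $KAB\sum_up_ug(u)$, which tends to zero by \eqref{eq:Holder}. This proves the claim.

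\emph{Step 4: planting a good path.} Fix a good $\omega$. Go through its pairs in turn. Whenever the tail and head of a pair are not matched to each other, match them, and match their former partners to each other. The resulting graph has law $P_Z(\cdot\mid1_\omega=1)$, and it retains every edge that has no half-edge in $\omega$. Let $Y^\omega$ be the value of $Y$ in this graph. We show that, uniformly in good $\omega$,
\begin{equation}\label{eq:Plant}
P_Z\big(Y^\omega\ne Y+w(\omega)\big)\le K\zeta+o(1).
\end{equation}
The equality can fail in three ways.

(a) \emph{Some $\omega'\in\Omega$ sharing a half-edge with $\omega$, possibly $\omega$ itself, was present originally.} The paths with an interior vertex on $\omega$ have tilted mass at most $K\ell^3\max_vp_v\to0$. The paths whose first tail is a tail of $\omega$ have total probability at most $KB\sum_{i\le k}a(u_i)^\tn$. By \eqref{eq:G2}, $a(u_i)\le x_i\le c^i\|a\|$, so this is $o(1)$. The paths whose last head belongs to $\omega$ are handled symmetrically.

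(b) \emph{Some $\omega'\in\Omega$ sharing no half-edge with $\omega$ changes status.} Such a path cannot be destroyed, and planting multiplies its probability by $1+o(1)$, uniformly. The expected number of such paths that are created is therefore $o(1)\sum_\Omega P_Z(\omega')=o(1)$.

(c) \emph{After planting, some $\omega'\in\Omega\setminus\{\omega\}$ is present and shares a half-edge, hence an edge, with $\omega$.} The shared edges form $N\ge1$ maximal runs along $\omega'$. Each run follows $\omega$ from some $u_i$ to some $u_j$ with $i<j$. The rest of $\omega'$ consists of $N+1$ pieces, of which only the first and the last can be empty.

We assign values to the pieces. Let $a^\omega(u_j)=x_j$ for $1\le j\le k+1$ and $b^\omega(u_i)=y_i$ for $0\le i\le k$, both functions being zero elsewhere. A nonempty piece receives its value as a vertex sequence, computed with $(a,b^\omega)$ if it is the first piece, with $(a^\omega,b)$ if it is the last, and with $(a^\omega,b^\omega)$ otherwise. An empty first piece at $u_i$ receives the value $s\,a(u_i)y_{i+1}$, and an empty last piece at $u_j$ receives $s\,x_{j-1}b(u_j)$. Since $s\,y_ix_j=w(\omega)C_{u_i}\cdots C_{u_j}$ for $i<j$, the product of the $N+1$ values is $w(\omega')w(\omega)^N$. Thus
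$$\prod_{\text{pieces}}\frac{\text{value of the piece}}{w(\omega)}=\frac{w(\omega')}{w(\omega)}\ge\eta^2.$$
An empty first piece at $u_0$, or an empty last piece at $u_{k+1}$, contributes a factor one. Since $\omega'\ne\omega$, there is at least one other piece. One of the other pieces must contribute a factor at least $\eta^2$, and so has value at least $\eta^3$. By \eqref{eq:G2}, it is not empty.

This piece uses no half-edge of $\omega$. We may therefore apply \eqref{eq:First}, conditionally on $1_\omega=1$, to each of the three pairs of functions above. By \eqref{eq:G1}, such a piece exists with probability at most $K(A\zeta+\zeta B+\zeta^2)\le K\zeta$. This proves \eqref{eq:Plant}.

\emph{Step 5: conclusion.} Let $\phi(\lambda)=E_Z[e^{-\lambda Y}]$. Then
$$-\phi'(\lambda)=\sum_{\omega\in\Omega}P_Z(\omega)\,w(\omega)\,E_Z[e^{-\lambda Y^\omega}].$$
Steps 3 and 4 give $|\phi'+\psi'\phi|\le K\zeta+o(1)$ uniformly on $[0,1]$. Integrating $(\phi e^\psi)'$ and letting $\zeta\downarrow0$, we find $\phi(1)-e^{-\psi(1)}\to0$. Finally, let $\eta\downarrow0$ in \eqref{eq:Trunc} and \eqref{eq:psi}, and use $\int_0^\infty(1-e^{-x})x^{-\theta-1}dx=\Gamma(1-\theta)/\theta$.
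\end{proof}

\subsection{Growing degrees}\label{SS.Dense}

\begin{proof}[Proof of Theorem \ref{T.Dense}]
Here $\pi_n(v)$ is the probability that a surfer started at $o$ dies at $v$. Constants may depend on $c$, $\gamma$ and $j$.

\emph{Upper bound.} For $0\le i\le j$, let $N_i(x)$ be the maximum of
$$E\big[\#\{v:\operatorname{dist}(o,v)\ge i,\ \pi_n(v)>x\}\big]$$
over the endpoint laws $\sigma'$ obtained by conditioning $\sigma$ to avoid at most $j-i$ vertices. For large $n$, all these laws satisfy $\sigma'\le2\sigma$. Clearly $N_0(x)=0$ for $x\ge1$.

Let $i\ge1$, fix such a law $\sigma'$, and fix $v\ne o$. Generate the graph in two stages. First sample a graph $\tilde G$ with endpoint law $\sigma'$ conditioned to avoid $v$. Then redirect each edge $e$ to $v$ independently with probability $\sigma'(v)$, and let $\xi_e$ indicate the redirection. Let $\tilde\pi$ be the personalized PageRank vector of $\tilde G$. An edge $e$ leaving $u$ is traversed in $\tilde G$ on average $f_e=c\tilde\pi(u)/((1-c)d)$ times. The surfer uses no redirected edge before the step that first takes it to $v$. Hence
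$$\pi_n(v)\le\sum_ef_e\xi_e,\qquad\sum_ef_e=\frac c{1-c}.$$
If $\operatorname{dist}(o,v)\ge i$, then every redirected edge leaves a vertex at distance at least $i-1$ from $o$ in $\tilde G$.

Fix $\beta>1/\gamma$. The expected number of edges that leave such vertices and have $f_e>x/\beta$ is at most $dN_{i-1}(xd/K)$. By Chernoff's bound, the edges with $f_e\le x/\beta$ contribute more than $x$ with probability at most $(K\sigma(v)/x)^\beta$. Summing over $v$,
$$N_i(x)\le dN_{i-1}(xd/K)+\sum_v1\wedge\Big(\frac{K\sigma(v)}x\Big)^\beta\le dN_{i-1}(xd/K)+K\Big(\frac{\sigma(1)}x\Big)^{1/\gamma}.$$
Iterate this $j$ times and use $d^{1-1/\gamma}\le1$. We get $N_j(x)\le K(\sigma(1)/x)^{1/\gamma}$ for $x\ge Kd^{-j}$. For $x=L(d^{-j}+\sigma(k))$ with $L$ large, this is at most $KL^{-1/\gamma}k$. When $d\ge3$, at most $\frac32d^{j-1}\le\frac34k$ vertices lie within distance $j-1$ of $o$. Markov's inequality now gives $P(\pi_{(k)}>x)\le KL^{-1/\gamma}$.

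\emph{Lower bound.} Any set of $2k=o(n)$ vertices has $\sigma$-mass $o(1)$. In a breadth-first exploration to depth $j-1$, each edge therefore finds a new vertex with conditional probability $1-o(1)$. By Markov's inequality, applied in each generation, generation $j-1$ has at least $d^{j-1}/2$ vertices with probability tending to one. The edges leaving these vertices number at least $d^j/2\ge2k$, and their endpoints are still independent with law $\sigma$. A vertex receiving $l$ of them has score at least $(1-c)(c/d)^jl$.

With probability tending to one, the first $2k$ of these edges have at least $k$ distinct endpoints, so $\pi_{(k)}\ge d^{-j}/K$. For any fixed $L$, this suffices when $d^j\sigma(k)\le L$. If $d^j\sigma(k)>L$, each $v\le2k$ receives a binomial number of edges with mean at least $d^j\sigma(k)/4$. By Chebyshev's inequality, it receives less than half its mean with probability at most $16/L$. So with probability at least $1-32/L$, at least $k$ vertices receive $d^j\sigma(k)/8$ edges or more, and then $\pi_{(k)}\ge\sigma(k)/K$. Since $L$ is arbitrary, the proof is complete.
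\end{proof}

\end{document}
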